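# A short proof of the structure theorem for irreducible De Morgan monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moraschini, Raftery and Wannenburg proved that a finitely subdirectly irreducible De Morgan monoid is either a Sugihara chain or the union of an interval subalgebra and two chains of idempotents. We prove their theorem, including its description of the quotient and of the multiplication, directly from the axioms. The main step consists of two one-line inequalities. We also deduce their classification of the minimal varieties of De Morgan monoids, without using Jónsson's theorem or the classification of Sugihara monoids.

## 1. The theorem

A *De Morgan monoid* is an algebra $(A;\cdot,\wedge,\vee,{}',e)$ in which $(A;\cdot,e)$ is a commutative monoid, $(A;\wedge,\vee)$ is a distributive lattice, $x''=x$, $x\le x^2$, and

$$xy\le z\iff z'y\le x'. \tag{R}$$

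We write $x'$ for the usual $\neg x$, and put

$$f=e',\qquad a=f^2,\qquad x\to y=(xy')'.$$

A *Sugihara monoid* is a De Morgan monoid satisfying $x^2=x$. A *Sugihara chain* is a totally ordered one. An algebra is *finitely subdirectly irreducible* (FSI) if the identity relation is not the intersection of two strictly larger congruences.

The sets of upper and lower bounds of $x$ are written $[x)$ and $(x]$. For $c\le e$, the quotient $A/[c)$ is taken modulo the congruence

$$\theta_c=\{(x,y): c\le x\to y\ \text{ and }\ c\le y\to x\}.$$

**Theorem A** (Moraschini, Raftery and Wannenburg [5]). *Let $A$ be an FSI De Morgan monoid, and let $I=[a',a]$. Then*

$$A=(a']\cup I\cup[a),$$

*where $(a']$ and $[a)$ are chains of idempotents. Exactly one of the following holds.*

* **(i)** *$A$ is a Sugihara chain in which $e$ covers $f$, and $I$ is empty.*
* **(ii)** *$I$ is a subalgebra, and the variety it generates has no nontrivial idempotent member. The quotient $A/[a')$ is a Sugihara chain in which $f=e$. One congruence class is $I$, and all the others are singletons.*

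*In both cases, if $u\ge a$ and $u'\le x\le u$, then*

$$u'x=u',\qquad\text{and}\qquad ux=u\ \text{ unless } x=u'. \tag{M}$$

### Previous work

Theorem A is the first main result of [5]; see Theorems 5.17 and 5.18 and Remark 5.19 there. The second main result, on minimal varieties, is Theorem B below.

The proof in [5] is the simplest earlier proof that I know. The structure theorem also appears in the thesis [7], whose full text I have not consulted. The proof in [5] has four ingredients.

1. Finitely generated De Morgan monoids are bounded. This is proved by induction on terms (Theorem 3.2).
2. Finitely generated subalgebras of $A$ are therefore rigorously compact, in the sense of Meyer [4]. This is applied to three auxiliary subalgebras (Lemma 5.14, Theorems 5.17 and 5.18).
3. The filter $[f)$ is analysed first, with the help of an idempotent quotient (results 5.11 and 5.13–5.16). An argument by contradiction then extends the description to all of $A$.
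4. FSI Sugihara monoids are chains. This is obtained from Dunn's results [1, 2] and Jónsson's theorem (Lemma 5.6).

### What is new

The contribution is the proof. Lemma 3 shows by direct calculation that *every element $x\not\le f^2$ is idempotent and comparable with every element*. The decomposition follows at once. The argument uses no generated subalgebras, induction on terms or prior theory of Sugihara monoids, and ingredient 4 becomes a consequence.

The proof of Theorem A assumes no result from the literature. Section 2 reproves the known elementary facts that it needs.

## 2. Elementary facts

Taking the first factor in (R) to be $e$ gives

$$x\le y\iff xy'\le f;\qquad\text{in particular,}\quad xx'\le f. \tag{1}$$

Thus $x\le y$ iff $y'\le x'$, so De Morgan's laws hold. Also, $xy\le z$ iff $y\le x\to z$, since both inequalities mean $xyz'\le f$. Hence multiplication by $x$ preserves order and joins. It follows that $x\le x^2\le x^3$, and that every $c\le e$ is idempotent. Since $f\le a$, we have $a'\le e$.

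The first lemma is due to Slaney [6, T36].

**Lemma 1.** *In every De Morgan monoid, $f^3=a=a^2$.*

*Proof.* Since $(fa')e'=aa'\le f$, (1) gives $fa'\le e$. Therefore

$$f^3a'\le f^3(a')^2=(aa')(fa')\le f.$$

By (1), $f^3\le a=f^2\le f^3$. Hence also $a^2=f^4=f^3=a$. ∎

The next lemma is standard; see [3] and [5, Section 3 and Theorem 5.1].

**Lemma 2.** *Let $A$ be a De Morgan monoid.*

* **(a)** *For $c\le e$, the relation $\theta_c$ is a congruence, and $x\mathrel{\theta_c}y$ iff $cx=cy$. In particular, $c\mathrel{\theta_c}e$.*
* **(b)** *If $A$ is FSI, then $A=(f]\cup[e)$. Consequently,*

$$x\not\le y\ \Longrightarrow\ e\le xy'. \tag{2}$$

*Proof.* (a) As $c^2=c\le e$, the inequalities $c\le x\to y$, $cx\le y$ and $cx\le cy$ are equivalent. So $\theta_c$ is the equivalence relation $cx=cy$. It respects the operations, because $cx\le y$ implies

$$cxz\le yz,\qquad c(x\wedge z)\le y\wedge z,\qquad c(x\vee z)\le y\vee z,\qquad cy'\le x'.$$

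(b) For any $x$ we have $x\wedge x'\le(x\wedge x')^2\le xx'\le f$, so $e\le x\vee x'$. By distributivity, $e=c\vee d$, where $c=e\wedge x$ and $d=e\wedge x'$. Every $y$ equals $cy\vee dy$, so $\theta_c\cap\theta_d$ is the identity.

Since $A$ is FSI, one of these two congruences is the identity. By (a), $c=e$ or $d=e$. That is, $e\le x$ or $x\le f$. Applying this to $xy'$ and using (1) gives (2). ∎

## 3. Proof of Theorem A

Throughout this section, $A$ is FSI.

**Lemma 3.** *If $x\not\le a$, then $x$ is idempotent and comparable with every element of $A$.*

*Proof.* If $x$ is not idempotent, then $x^2\not\le x$. By (2), $e\le x^2x'$, so

$$x\ \le\ x(x^2x')\ \le\ (xx')^3\ \le\ f^3\ =\ a.$$

If $x$ is incomparable with some $y$, then (2) gives $e\le xy'$ and $e\le yx'$, so

$$x\ \le\ x(xy')(yx')\ \le\ (xx')^2(yy')\ \le\ f^3\ =\ a.$$

Both conclusions contradict the hypothesis. ∎

**The decomposition.** If $x\notin I$, then $x\not\le a$ or $x'\not\le a$. By Lemma 3 and order reversal, $x$ is comparable with every element, and so $x>a$ or $x<a'$. It is also idempotent: in the first case by Lemma 3, and in the second because $a'\le e$. The elements $a$ and $a'$ are idempotent too. Thus $A=(a']\cup I\cup[a)$, and the two outer pieces are chains of idempotents.

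**The multiplication.** Let $u\ge a$ and $u'\le x\le u$. Then $u^2=u$, so $u'u\le u'$ by (R). Hence

$$u'\le(u')^2\le u'x\le u'u\le u'.$$

If $x\ne u'$, then $x\not\le u'$. By (2), $e\le xu$, and hence

$$u\le xu^2=xu\le u^2=u.$$

This proves (M). The last calculation is the one used for rigorous compactness in [5, Theorem 5.3], a result going back to Meyer [4].

**The case $e\not\le a$.** By Lemma 3, $e>a\ge f$. So $f$ is idempotent, $a=f$, and $I=[e,f]$ is empty. As shown above, elements outside $I$ are idempotent and comparable with everything, so $A$ is a Sugihara chain. Since $A=(f]\cup[e)$, the element $e$ covers $f$. This is (i).

**The case $e\le a$.** Now $I$ contains $e$ and is closed under $\wedge$, $\vee$ and $'$. For $x,y\in I$ we have

$$a'\le(a')^2\le xy\le a^2=a,$$

so $I$ is a subalgebra.

The variety generated by $I$ satisfies $x\le f^2$, so any idempotent member satisfies $x\le f$. Such a member is trivial, because (1) then gives $x\le y$ for all $x,y$.

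By (M),

$$a'x=\begin{cases}a'&\text{if }x\in I,\\ x&\text{if }x\notin I.\end{cases}$$

For the first line, take $u=a$. For the second, $x$ is $u$ or $u'$ for some $u>a$, and $u'<a'<u$. By Lemma 2(a), the classes of $\theta_{a'}$ are therefore $I$ and the singletons outside $I$.

The class $I$ is the neutral element of the quotient, and it contains $f$. Every element outside $I$ is idempotent and comparable with everything. So $A/[a')$ is a Sugihara chain in which $f=e$. This is (ii), and Theorem A is proved. ∎

**Remark.** Rule (M) determines every product $xy$ with a factor outside $I$. Indeed, $\{x,x',y,y'\}$ then has a greatest element $u>a$. Both factors lie in $[u',u]$, and one of them is $u$ or $u'$. Also, if $f\le x,y\le a$, then $a\le xy\le a^2=a$. These observations give all the product formulas of [5, Theorem 5.18], as well as the whole multiplication table in case (i).

## 4. The minimal varieties

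We use four well-known De Morgan monoids.

* $\mathbf 2$ is the Boolean algebra $f<e$, with multiplication $\wedge$.
* $S_3$ is the chain $\bot<e=f<\top$.
* $C_4$ is the chain $\bot<e<f<\top$, with $f^2=\top$.
* $D_4$ has bounds $\bot,\top$ and two incomparable elements $e,f$, with $f^2=\top$.

In the last three, $\bot'=\top$, $\bot x=\bot$ for all $x$, and $\top x=\top$ for $x\ne\bot$.

**Theorem B** ([5, Theorems 5.21 and 6.1]). *A variety of De Morgan monoids consists of Sugihara monoids iff it omits $C_4$ and $D_4$. There are exactly four minimal varieties of De Morgan monoids, generated respectively by $\mathbf 2$, $S_3$, $C_4$ and $D_4$.*

*Proof.* Let $A$ be a subdirectly irreducible member of a variety $\mathsf K$. Then $A$ is nontrivial and FSI, so Theorem A applies.

*Suppose $f<e$.* Then $A$ is idempotent, and $\{f,e\}$ is a subalgebra isomorphic to $\mathbf 2$.

*Suppose $f=e$.* Then $I=\{e\}$, so $A$ is idempotent and has an element $u>e$. By (M), $\{u',e,u\}$ is a subalgebra isomorphic to $S_3$.

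*Suppose $f\not\le e$.* Then $I$ is a nontrivial subalgebra. As in [5], we pass to a simple algebra. By Zorn's lemma, $I$ has a congruence maximal among those that separate $a'$ from $a$. A congruence identifying these two bounds identifies everything, so the quotient $B\in\mathsf K$ is simple. Its bounds are $\top=f^2$ and $\bot=\top'$.

In $B$ we have $f\ne\top$, since otherwise (1) would make $B$ trivial. Thus $f$ is not idempotent, so $f\not\le e$. It follows that $\bot,e,f,\top$ are distinct. They multiply as in $C_4$ and $D_4$: Lemma 1 gives $f\top=\top^2=\top$, and $\bot\le x\to\bot$ gives $\bot x=\bot$.

If $e<f$, these four elements form a copy of $C_4$. Otherwise, put $c=e\wedge f<e$. Then $\theta_c$ is not the identity, so it is the total relation. Hence $c=ce=c\bot=\bot$. By De Morgan's laws $e\vee f=\top$, so the four elements form a copy of $D_4$.

By Birkhoff's subdirect representation theorem, every variety is generated by its subdirectly irreducible members. So if $\mathsf K$ omits $C_4$ and $D_4$, it satisfies $x^2=x$. The converse holds because $C_4$ and $D_4$ are not idempotent.

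We have also shown that every nontrivial variety contains one of the four algebras. In the following table, each condition is equational. It holds in the algebra listed and fails in the other three.

| Algebra | Condition |
|---|---|
| $\mathbf 2$ | $x\le e$ |
| $S_3$ | $e=f$ |
| $C_4$ | $x\le f^2$ and $e\le f$ |
| $D_4$ | $x\le f^2$ and $e\wedge f=(f^2)'$ |

Thus none of the four lies in the variety generated by another. The four varieties are therefore distinct and minimal, and there are no other minimal varieties. ∎
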